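\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\per}{\operatorname{per}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ExpPerm}{\mathsf{ExpanderPerm}}
\let\phi\varphi
\let\epsilon\varepsilon

\title{Deterministic Approximation of the Permanent of an Expander\\
in Time $\exp(n^{1/2+\delta})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strongest deterministic approximations of the permanent use correlation
decay to sum over all matchings, perfect or not. The decay vanishes as the
weight of an unmatched vertex tends to zero. For this reason these algorithms
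need exponential time to reach a constant ratio, even on expanders.

We show how to pass through the range in which there is no decay. The imperfect
matchings stay in the sum, and we cancel their contribution with a non-negative
weight that inspects only a small part of each matching. For every
$\delta>0$, this gives a deterministic $(1+n^{-\Omega(1)})$-approximation, in
time $\exp(O(n^{1/2+\delta}))$, of the permanent of any doubly stochastic
matrix whose entries are small compared with its squared spectral gap. In
particular, it counts the perfect matchings of regular bipartite expanders of
sufficiently large constant degree, with no assumption about short cycles.

We also prove that an FPTAS for these matrices would give an FPTAS for the
permanent of every non-negative matrix.
\end{abstract}

\section{Introduction}

We give a method for extending a correlation-decay algorithm to a parameter
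value at which its recursion no longer contracts. We use it to approximate the
permanent, that is, the total weight of the perfect matchings of a bipartite
graph with $n$ vertices on each side.

Exact evaluation of the permanent is \#P-hard \cite{Val}. Randomised
approximation is well understood. Jerrum and Sinclair \cite{JS} treated a large
class of graphs, Jerrum and Vazirani \cite{JV} handled all $0/1$ matrices in
time $\exp(\widetilde O(\sqrt n))$, and Jerrum, Sinclair and Vigoda \cite{JSV}
gave an FPRAS for all non-negative matrices. Derandomising these algorithms is
a long-standing open problem.

For many years the deterministic ratios achievable in polynomial time were
exponential, from $e^n$ \cite{LSW} to $2^{n/2}$ \cite{AR}. Gamarnik and Katz
\cite{GK} obtained $(1+\epsilon)^n$ on constant-degree expanders. Dong and Jain
\cite{DJ} recently reached this ratio for all non-negative matrices, and
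Kudria, Luo and Majid \cite{KLM} reached $\exp(O(n(\log\log n)^2/\log n))$.
An FPTAS is known for certain dense matrices \cite{Yi}.

The algorithms of \cite{GK,DJ,KLM} replace the permanent by a sum over all
matchings, and they meet a common obstacle. Suppose that an unmatched vertex
has weight~$t$. The recursion of Bayati, Gamarnik, Katz, Nair and Tetali
\cite{BGKNT} then contracts at rate $1-\Theta(t)$, so the sum can be
approximated in time $\exp(\widetilde O(1/t))$. But even for the complete
graph, the sum exceeds the permanent by a factor $\exp(\Theta(nt))$. A constant
ratio therefore requires $t=O(1/n)$, and the running time becomes exponential.
Exact methods give time $O^*((2-\epsilon)^n)$ in general \cite{Cur}, and a
recent preprint gives circuits of size $2^{O(n/\sqrt{\log n})}$ for
bounded-degree graphs \cite{ETH}. As far as we know, it was open whether a
constant ratio can be achieved deterministically on constant-degree expanders
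in time $\exp(n^{1-\Omega(1)})$.

Let $U$ be the $n\times n$ matrix with all entries equal to $1/n$, and let
$\|\cdot\|$ be the spectral norm. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\delta\in(0,1/2]$ there are a constant $c>0$ and a deterministic
algorithm with the following property. The input is a rational number
$\gamma\in[n^{-c},1]$ and a rational $n\times n$ doubly stochastic matrix $B$
such that
\[
\|B-U\|\le 1-\gamma\qquad\text{and}\qquad \max_{x,y}B(x,y)\le c\gamma^2 .
\]
The algorithm approximates $\per B$ within a factor $1\pm n^{-c}$. Its running
time is $\exp(O(n^{1/2+\delta}))$ times a polynomial in the length of the
input.
\end{theorem}

\begin{corollary}\label{cor:graphs}
For every $\delta\in(0,1/2]$ there is a $c>0$ such that the following holds for
each fixed rational $\gamma\in(0,1)$. Let $G$ be a $d$-regular bipartite graph
on $n+n$ vertices with second largest eigenvalue at most $(1-\gamma)d$, where
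$d\ge1/(c\gamma^2)$. The number of perfect matchings of $G$ can be approximated
deterministically within a factor $1\pm n^{-c}$ in time
$\exp(O(n^{1/2+\delta}))$.
\end{corollary}

For example, the corollary covers all bipartite Ramanujan graphs of
sufficiently large degree. The degree may be a constant, and there is no
assumption on the girth.

The proof takes $t$ a little below $n^{-1/2}$. Correlation decay is affordable
at this value, and a typical matching leaves somewhat fewer than $\sqrt n$
vertices unmatched. We \emph{repair} such a matching along short random
augmenting paths, and we compute how much weight this process sends to each
perfect matching~$\pi$. The answer depends on $\pi$, so no single correction
factor can be applied to the whole sum. However, it depends on $\pi$ only
through one number $\phi(\pi)$. This number is hardly changed by the repairs,
and it can be estimated from a few edges of the unrepaired matching. We can
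therefore correct each matching separately, by a non-negative weight that reads
$O(\sqrt n)$ of its edges. The algorithm enumerates everything that could be
read and uses correlation decay for the rest.

Short augmenting paths in expanders were used in \cite{JV,GK,ENO} to bound the
ratio between the numbers of near-perfect and perfect matchings. Here we need
an asymptotic formula for the weight that reaches each perfect matching, and we
obtain it by loop erasure \cite{Law}. Estimating a power series by products of
independent samples is a standard device from the theory of Bernoulli factories
(see \cite{NP}).

Theorem~\ref{thm:main} does not give an FPTAS, and it does not cover all
matrices or expanders of small degree. Our second result shows that an FPTAS
would be a much stronger statement than it appears to be. For a constant
$\zeta\in(0,1)$, consider the following problem.

\begin{description}\itemsep0pt
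\item[\it Name] $\ExpPerm(\zeta)$.
\item[\it Instance] A rational doubly stochastic matrix $B$ with
$\|B-U\|\le\zeta$ and all entries at most~$\zeta$.
\item[\it Output] The permanent of $B$.
\end{description}

\begin{theorem}\label{thm:hard}
Fix $\zeta\in(0,1)$. The permanent of any non-negative rational matrix can be
approximated within a factor $1\pm\epsilon$, deterministically and in time
polynomial in the input length and $1/\epsilon$, given an oracle that
approximates $\ExpPerm(\zeta)$ with relative error $\Omega(\epsilon)$.
\end{theorem}

When $\zeta$ is small, Theorem~\ref{thm:main} applies to every instance of
$\ExpPerm(\zeta)$. Thus an FPTAS, or a deterministic quasi-polynomial scheme,
for the matrices of Theorem~\ref{thm:main} would give one for all permanents.
The reduction increases the dimension by a large polynomial, so it does not
transfer Theorem~\ref{thm:main} itself to general matrices.

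\subsection{Outline of Paper}
Section~\ref{sec:prelim} recalls the correlation-decay algorithm for matchings
and sets up the random walks that we use. Section~\ref{sec:outline} analyses
the repair process and proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:graphs}, assuming two lemmas about~$\phi$. These lemmas are
proved in Section~\ref{sec:rate}. Section~\ref{sec:hard} contains the proof of
Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matchings and Correlation Decay}

We regard a non-negative $n\times n$ matrix $B$ as a weighted bipartite graph
on its set $L$ of rows and its set $R$ of columns. The weight $w(M)$ of a
matching $M$ is the product of its edge weights, and its \emph{deficiency} is
$\df(M)=n-|M|$. Perfect matchings are identified with bijections $L\to R$. Let
$m_j=m_j(B)$ be the total weight of the matchings of deficiency $j$, so that
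$m_0=\per B$.

Heilmann and Lieb \cite{HL} proved that $\sum_jm_jz^j$ has only real zeros.
Hence the sequence $(m_j)$ is log-concave. If $m_0>0$, as is the case for every
doubly stochastic matrix, then
\begin{equation}\label{eq:logconcave}
m_j/m_0\le (m_i/m_0)^{j/i}\qquad\text{for }1\le i\le j\le n.
\end{equation}

For a weighted graph $H$, let $Z(H,t)=\sum_M w(M)\,t^{u(M)}$, where $u(M)$ is
the number of vertices of $H$ left unmatched by $M$. The next lemma is a
weighted form of the algorithm of \cite{BGKNT} (see also \cite{KLM}). We
include its short proof.

\begin{lemma}\label{lem:decay}
Let $H$ have at most $2n$ vertices and total edge weight at most $1$ at each
vertex, and let $1/n\le t\le1/2$. Then $Z(H,t)$ can be approximated
deterministically within a factor $1\pm O(1/n)$ in time
$\exp(O(t^{-1}\log^2n))$ times a polynomial in the length of the input.
\end{lemma}

\begin{proof}
Let $b_{vu}$ be the edge weights and put $x(H,v)=Z(H-v,t)/Z(H,t)$. Then
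\[
x(H,v)=\Big(t+\sum_u b_{vu}\,x(H-v,u)\Big)^{-1},
\]
so $(t+1/t)^{-1}\le x(H,v)\le1/t$. Apply the recursion twice, and view
$\ln x(H,v)$ as a function of the logarithms of arbitrary positive values at
the grandchildren. Let $x_u$ be the resulting values at the children, and let
$s=\sum_ub_{vu}x_u$. The absolute values of the partial derivatives sum to
\[
\frac{\sum_ub_{vu}x_u(1-tx_u)}{t+s}\le\frac{s-ts^2}{t+s}\le1-t.
\]
The first inequality is Cauchy--Schwarz, using $\sum_ub_{vu}\le1$. The second
is equivalent to $t\le1-s+s^2$, which holds for $t\le3/4$.

Cut off the recursion at depth $2r$, using the value $1/t$ there. The error in
$\ln x(H,v)$ is at most $(1-t)^r\ln(1+t^{-2})$, which is at most $n^{-3}$ for
some $r=O(t^{-1}\log n)$. The truncated tree has $n^{O(r)}$ nodes. Finally,
$1/Z(H,t)$ is a product of at most $2n$ ratios of this kind.
\end{proof}

\subsection{Parameters}

Until the end of Section~\ref{sec:rate}, $B$ and $\gamma$ are as in
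Theorem~\ref{thm:main}. We may assume that $\delta$ is rational. We also assume
that $n$ exceeds a suitable constant depending on $\delta$, since smaller
instances can be solved exactly. Let $\kappa=\delta/7$ and
$\nu=\lceil1/\kappa\rceil+2$. Choose an integer $\ell$ with
$4\gamma^{-1}\ln n\le\ell\le5\gamma^{-1}\ln n$, and define
\[
K=\lceil n^\kappa\rceil,\quad g=3c\gamma,\quad \Gamma=e^{g\ell},\quad
t=\frac1{\lceil K^5\sqrt n\,\rceil},\quad \theta=n^2t^2,\quad
J=\Big\lceil\frac{\sqrt n}{K^4}\Big\rceil .
\]
We have $\ell\le5n^c\ln n$ and $\Gamma\le n^{15c}$. So we can fix
$c\le\min(\kappa,1/20)$, depending only on $\delta$, such that
\begin{equation}\label{eq:params}
2^\nu g\le\tfrac12,\qquad 10\,\ell^6\Gamma^2\le K,\qquad
\ell^\nu\Gamma^{2^{\nu+1}}\le K .
\end{equation}
Note also that $J\ge n^{1/5}$, that $J^2/n=O(K^{-8})$, and that
$\theta K/J^2\le1/K$. The last bound and $j!\ge(j/e)^j$ give
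\begin{equation}\label{eq:tail}
(\theta K)^j/j!^2\le 8^{-j}\qquad\text{for all }j\ge J.
\end{equation}

\subsection{Alternating Walks}

For a bijection $\sigma:L\to R$, define a matrix on the rows by
$D_\sigma(x,x')=B(x,\sigma(x'))$. It is doubly stochastic. A step of the
corresponding Markov chain picks a column $y$ with probability $B(x,y)$ and
moves to $\sigma^{-1}(y)$. We say that the step \emph{uses}~$y$. The weight of
a walk is the product of its transition probabilities.

\begin{lemma}\label{lem:walk}
For every bijection $\sigma$ and every row $x$,
\[
\Big|D_\sigma^\ell(x,x)-\frac1n\Big|\le n^{-4},\qquad
\sum_{a=1}^{2\ell}D_\sigma^a(x,x)\le g,\qquad
\sum_{a=1}^{2\ell}a\,D_\sigma^a(x,x)\le\frac14 .
\]
\end{lemma}

\begin{proof}
Let $E=D_\sigma-U$. This is $B-U$ with its columns permuted, so
$\|E\|\le1-\gamma$. Also $D_\sigma^a=U+E^a$, which gives the first claim. Every
row and column of $E$ has squared norm at most $\eta=c\gamma^2$. Hence
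$D_\sigma^a(x,x)\le1/n+\eta(1-\gamma)^{a-2}$ for $a\ge2$, while
$D_\sigma(x,x)\le\eta$. The two sums are therefore at most
$2\eta/\gamma+2\ell/n\le g$ and $3\eta/\gamma^2+3\ell^2/n\le1/4$.
\end{proof}

We will use the \emph{loop-erasure decomposition}. Every walk can be written in
exactly one way as $\lambda_0$, a step from $x_0$ to $x_1$, then $\lambda_1$, a
step from $x_1$ to $x_2$, and so on, ending with $\lambda_{k-1}$. Here
$x_0,\dots,x_{k-1}$ are distinct, and $\lambda_i$ is a closed walk at $x_i$,
possibly of length zero, that avoids $x_0,\dots,x_{i-1}$. (The walk $\lambda_i$
ends at the last visit to $x_i$.) By Lemma~\ref{lem:walk}, the closed walks of
length at most $2\ell$ at a given row have total weight at most $1+g$.

\begin{definition}\label{def:route}
A \emph{route} is a sequence $C=(x_0,\dots,x_{k-1})$ of distinct rows with
$1\le k\le\ell$. For a bijection $\tau$, its weight is
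\[
P_\tau(C)=\frac1n\prod_{i=1}^{k-1}D_\tau(x_i,x_{i-1}).
\]
Let $\sigma$ be the bijection that agrees with $\tau$ outside $C$ and satisfies
$\sigma(x_{i+1})=\tau(x_i)$, with indices taken modulo $k$. A
\emph{decoration} of $C$ is a sequence of closed walks
$\lambda_0,\dots,\lambda_{k-1}$ of $D_\sigma$, of total length $\ell-k$, such
that $\lambda_i$ starts at $x_i$ and avoids $x_0,\dots,x_{i-1}$. Its weight is
the product of the weights of these walks. Let $\Lambda_\tau(C)$ be the total
weight of all decorations of $C$. The \emph{repair rate} of $\tau$ is
\[
\phi(\tau)=\sum_C P_\tau(C)\,\Lambda_\tau(C).
\]
\end{definition}

Observe that $\Lambda_\tau(C)\le(1+g)^\ell\le\Gamma$. A decorated route
\emph{reads} the columns $\tau(x_0),\dots,\tau(x_{k-1})$ and the columns used
by its closed walks. For $T\subseteq R$, let $\phi(\tau;T)$ be the part of
$\phi(\tau)$ that comes from decorated routes which read no column of $T$. The
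rows visited by a decorated route are the $\tau$-partners of the columns that
it reads. Consequently,
\begin{equation}\label{eq:local}
\phi(\tau;T)\text{ depends only on the restriction of $\tau^{-1}$ to }
R\setminus T .
\end{equation}

\section{Proof Outline}\label{sec:outline}

We will show that the matchings of deficiency $j$ can be distributed among the
perfect matchings so that $\pi$ receives weight close to
$w(\pi)(n^2\phi(\pi))^j/j!^2$. To exploit this we need two properties of
$\phi$, both proved in Section~\ref{sec:rate}. The first is that no small set
of columns has much influence on it.

\newcommand{\staterate}{For every bijection $\tau$ and every $T\subseteq R$,
\[
1/K\le\phi(\tau)\le K\qquad\text{and}\qquad
0\le\phi(\tau)-\phi(\tau;T)\le K|T|/n .
\]}
\begin{lemma}\label{lem:rate}
\staterate
\end{lemma}

The second is that $\phi$ can be estimated by looking at a few edges. A
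\emph{query} to a matching names a column. The answer is the row matched to
that column, or the information that the column is unmatched.

\newcommand{\stateest}{There is a randomised procedure with query access to a
matching $M$ that outputs a rational number $Y\in[0,1]$ and has the following
properties. It makes $O(\ell^2)$ queries and $O(\ell^2)$ random choices, each
choice being among at most $n$ options with explicit rational probabilities. If
$T$ is the set of unmatched columns of $M$ and $\tau$ is any bijection that
extends $M$, then
\[
\phi(\tau;T)-1/n\le K(1-\E Y)\le\phi(\tau;T).
\]}
\begin{lemma}\label{lem:est}
\stateest
\end{lemma}

\subsection{A framework for repairing matchings}

A \emph{state} is a pair $z=(\sigma,S)$, where $\sigma$ is a bijection and
$S\subseteq L$ is a set of \emph{marked} rows. It represents the matching
$M_z=\{(x,\sigma(x)):x\notin S\}$, and its weight is $\wt(z)=w(M_z)$. Let
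$\Omega_j$ be the set of states with $j$ marks. Each matching of deficiency $j$
is represented by exactly $j!$ states.

If $C=(x_0,\dots,x_{k-1})$ is a route with $x_0\in S$, the \emph{move} along
$C$ takes $(\sigma,S)$ to $(\tau,S\setminus C)$. Here
$\tau(x_i)=\sigma(x_{i+1})$, and $\tau$ agrees with $\sigma$ outside $C$. Thus
$\sigma$ and $\tau$ are related as in Definition~\ref{def:route}.

The \emph{repair process} chooses its moves as follows. It picks $x_0\in S$
uniformly at random. It then picks a closed walk
$(\omega_0,\dots,\omega_\ell)$ of $D_\sigma$ at $x_0$, with probability
proportional to its weight. Finally, it erases the loops of
$(\omega_0,\dots,\omega_{\ell-1})$ and moves along the resulting route. By the
loop-erasure decomposition, the move along $C$ has probability
\begin{equation}\label{eq:move}
\Pr(z,C)=\frac{\Lambda_\tau(C)}{|S|\,D_\sigma^\ell(x_0,x_0)}
\prod_{x\in C}B(x,\tau(x)).
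\end{equation}
Every move removes at least one mark, and the process stops when no marks
remain. For a bijection $\pi$, let
\[
F_j(\pi)=\sum_{z\in\Omega_j}\wt(z)\Pr(\text{the process started at $z$ stops
at }\pi).
\]
Then $\sum_\pi F_j(\pi)=j!\,m_j$.

\begin{lemma}\label{lem:repair}
Let $\pi$ be a bijection and let $j\le J$.
\begin{enumerate}
\item If some sequence of moves leads from $(\sigma,S)\in\Omega_j$ to
$(\pi,\emptyset)$, then both $\phi(\sigma)$ and $\phi(\sigma;\sigma(S))$ are
equal to $(1+O(K^3J/n))\,\phi(\pi)$.
\item $F_j(\pi)=(1+O(K^{-4}))\,w(\pi)\,(n^2\phi(\pi))^j/j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $T$ be the set of columns that are matched to a row of
some route in the sequence, at the time when the move along that route is made.
Then $|T|\le J\ell\le JK$. Moreover $\sigma(S)\subseteq T$, and $\sigma^{-1}$
and $\pi^{-1}$ agree outside $T$. By \eqref{eq:local},
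$\phi(\sigma;T)=\phi(\pi;T)$. By Lemma~\ref{lem:rate}, each of $\phi(\sigma)$,
$\phi(\sigma;\sigma(S))$ and $\phi(\pi)$ lies between this number and this
number plus $K^2J/n$. Since $\phi(\pi)\ge1/K$, the first part follows.

For the second part we follow the process backwards. Consider a move along $C$
from $z=(\sigma,S)$ to $z'=(\tau,S')$. The unmarked rows of $z'$ are the
unmarked rows of $z$ together with the rows of $C$. Also,
$B(x_i,\sigma(x_i))=D_\tau(x_i,x_{i-1})$. So \eqref{eq:move} gives
\begin{equation}\label{eq:back}
\wt(z)\Pr(z,C)=\wt(z')\,\alpha(z,C),\quad\text{where}\quad
\alpha(z,C)=\frac{\Lambda_\tau(C)}{|S|\,D_\sigma^\ell(x_0,x_0)}
\prod_{i:\,x_i\notin S}D_\tau(x_i,x_{i-1}).
\end{equation}
Thus $F_j(\pi)$ is $w(\pi)$ times the sum, over all sequences of moves from
$\Omega_j$ to $(\pi,\emptyset)$, of the product of the factors $\alpha$.

Write $\phi=\phi(\pi)$ and $q_h=n^2\phi/h$. Fix a state
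$z'=(\tau,S')\in\Omega_i$ from which $(\pi,\emptyset)$ can be reached. A move
into $z'$ is specified by a route $C$ disjoint from $S'$ and by the set
$S\cap C$, which must contain $x_0$. Let $\alpha_r$ be the sum of $\alpha$ over
the moves into $z'$ with $|S\cap C|=r$, where $i+r\le J$.

If $r=1$, then Lemma~\ref{lem:walk} gives
\[
\alpha_1=(1+O(n^{-3}))\frac{n^2}{i+1}
\sum_{C:\,C\cap S'=\emptyset}P_\tau(C)\Lambda_\tau(C).
\]
The last sum lies between $\phi(\tau;\tau(S'))$ and $\phi(\tau)$. By the first
part,
\begin{equation}\label{eq:r1}
\alpha_1=(1+O(K^3J/n))\,q_{i+1}.
\end{equation}

If $r\ge2$, there are at most $\ell^r$ choices for the length of $C$ and the
positions of the marks. For each choice, the product in \eqref{eq:back} sums to
at most $n^r$ over all $C$, because $D_\tau$ is doubly stochastic. Hence
$\alpha_r\le2n^{r+1}\ell^r\Gamma/(i+r)$, and
\begin{equation}\label{eq:r2}
\frac{\alpha_r}{q_{i+1}\cdots q_{i+r}}
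\le\frac{2\ell\Gamma}{\phi}\Big(\frac{\ell J}{n\phi}\Big)^{r-1}
\le K^2\Big(\frac{K^2J}{n}\Big)^{r-1}.
\end{equation}

Keeping only the sequences in which every move removes one mark, \eqref{eq:r1}
gives
\[
F_j(\pi)\ge(1-O(K^3J/n))^j\,w(\pi)\,q_1\cdots q_j.
\]
For the upper bound, let $\rho_r$ be the bound on
$\alpha_r/(q_{i+1}\cdots q_{i+r})$ supplied by \eqref{eq:r1} or \eqref{eq:r2}.
Let $\rho=\sum_r\rho_r$, so that $1\le\rho\le1+O(K^4J/n)$. The sum of
$\rho_{r_1}\rho_{r_2}\cdots$ over all compositions $j=r_1+r_2+\cdots$ is at
most $\rho^j$, by induction on $j$. So
$F_j(\pi)\le\rho^jw(\pi)\,q_1\cdots q_j$. The lemma follows because
$K^4J^2/n=O(K^{-4})$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first define a weight $h(M)\in[0,1]$ for every matching $M$. We then show
that
\[
\mathcal S=\sum_M t^{2\df(M)}\,w(M)\,h(M)
\]
is close to $\per B$, and finally that $\mathcal S$ can be approximated within
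the stated time.

\medskip\noindent{\bf The weight.}
Define
\[
\Psi_0(u)=\sum_{j=0}^J\frac{(\theta u)^j}{j!^2}\qquad\text{and}\qquad
\Psi(u)=\sum_{j=0}^n\binom nj\frac{(nt^2u)^j}{j!}.
\]
The $j$-th term of $\Psi$ is $(\theta u)^j/j!^2$ times $\prod_{i<j}(1-i/n)$.
Using \eqref{eq:tail}, we obtain for $0\le u\le K$ that
\begin{equation}\label{eq:Psi}
\Psi(u)=(1+O(K^{-4}))\,\Psi_0(u)\qquad\text{and}\qquad
\Psi(u)\le e^{2\sqrt{\theta K}}\le e^J .
\end{equation}

We use $\Psi$ because it is the $n$-th Laguerre polynomial evaluated at
$-nt^2u$. Its zeros are therefore real and negative, so
$\Psi(u)=\prod_i(1+u/a_i)$ with all $a_i>0$. It follows that
\[
\frac1{\Psi(K(1-y))}=\prod_i\frac{a_i}{a_i+K-Ky}=\sum_{k\ge0}c_ky^k
\qquad(0\le y\le1),
\]
where $c_k\ge0$ and $\sum_kc_k=1$. The $c_k$ are rational and can be found by
inverting a power series. Let $y(M)=\E Y$, with $Y$ as in Lemma~\ref{lem:est}.
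Set $N=4K^2J$ and
\[
h(M)=\sum_{k=0}^Nc_k\,y(M)^k .
\]

\medskip\noindent{\bf Accuracy.}
Suppose that a state $z$ with at most $J$ marks can reach $(\pi,\emptyset)$.
Put $u=K(1-y(M_z))\le K$. Lemmas~\ref{lem:est} and~\ref{lem:repair} show that
$u=(1+O(K^3J/n))\,\phi(\pi)$, and in particular that $u\ge1/(2K)$. Therefore
\[
0\le\frac1{\Psi(u)}-h(M_z)\le(1-u/K)^N\le e^{-2J}\le\frac{e^{-J}}{\Psi(u)} .
\]
The polynomial $\Psi_0$ has degree $J$ and non-negative coefficients, so
$\Psi_0(u)=(1+O(K^3J^2/n))\,\Psi_0(\phi(\pi))$. Together with \eqref{eq:Psi},
this gives
\begin{equation}\label{eq:h}
h(M_z)=\frac{1+O(K^{-4})}{\Psi_0(\phi(\pi))}.
\end{equation}
Now distribute the weight of each state according to where the repair process
stops. By \eqref{eq:h} and Lemma~\ref{lem:repair}, the matchings of deficiency
at most $J$ contribute the following amount to $\mathcal S$:
\begin{align*}
\sum_{j=0}^J\frac{t^{2j}}{j!}\sum_{z\in\Omega_j}\wt(z)\,h(M_z)
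&=(1+O(K^{-4}))\sum_\pi\frac1{\Psi_0(\phi(\pi))}
\sum_{j=0}^J\frac{t^{2j}F_j(\pi)}{j!}\\
&=(1+O(K^{-4}))\sum_\pi w(\pi).
\end{align*}
For the remaining matchings, Lemma~\ref{lem:repair} and \eqref{eq:tail} give
\[
t^{2J}m_J=\frac{t^{2J}}{J!}\sum_\pi F_J(\pi)
\le\frac{2(\theta K)^J}{J!^2}\,m_0\le4^{-J}m_0 .
\]
By \eqref{eq:logconcave}, $t^{2j}m_j\le4^{-j}m_0$ for all $j\ge J$. Since
$h\le1$, the matchings of deficiency greater than $J$ contribute at most
$4^{-J}m_0$. Hence $\mathcal S=(1+O(K^{-4}))\per B$.

\medskip\noindent{\bf The algorithm.}
We have $y(M)^k=\E[Y_1\cdots Y_k]$, where the $Y_i$ come from independent runs
of the procedure. A \emph{transcript} of $k$ runs lists all random choices and
all answers to queries. For each $k\le N$, enumerate the
$\exp(O(N\ell^2\log n))=\exp(O(\sqrt n\log n))$ transcripts, and discard those
whose answers are not consistent with any matching.

A transcript determines the value of $Y_1\cdots Y_k$ and the probability of its
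random choices. The matchings consistent with it are those that contain a
certain matching $M_0$ and leave a certain set $Q$ of columns unmatched. The
sum of $t^{2\df(M)}w(M)$ over these matchings is $w(M_0)\,t^{|Q|}Z(H,t)$, where
$H$ is obtained by deleting $Q$ and the vertices of $M_0$.

Thus $\mathcal S$ is an explicit \emph{non-negative} linear combination of
$\exp(O(\sqrt n\log n))$ numbers $Z(H,t)$. Approximating each of them by
Lemma~\ref{lem:decay} gives $\mathcal S$ within a factor $1\pm O(1/n)$. Up to a
polynomial in the input length, the total time is
$\exp(O(K^5\sqrt n\log^2n))\le\exp(O(n^{1/2+\delta}))$. The total relative
error is $O(K^{-4})$, which is at most $n^{-c}$.
\end{proof}

\subsection{Application to counting perfect matchings}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $B$ be the biadjacency matrix of $G$ divided by $d$. It is doubly
stochastic, and its entries are at most $1/d\le c\gamma^2$. The norm $\|B-U\|$
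is the second singular value of $B$, which is at most $1-\gamma$. Also
$\gamma\ge n^{-c}$ for all large $n$. The number of perfect matchings is
$d^n\per B$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Bounding and estimating the repair rate}\label{sec:rate}

It remains to prove Lemmas~\ref{lem:rate} and~\ref{lem:est}. We repeat each
statement before its proof.

{\renewcommand{\thetheorem}{\ref{lem:rate}}
\begin{lemma}\staterate\end{lemma}\addtocounter{theorem}{-1}}

\begin{proof}
Consider the chain $D_\tau$ started at a uniformly random row. Let $s_k$ be the
probability that its first $k$ positions are distinct. This is non-increasing
in $k$. For $k\le\ell$, it is the sum of $P_\tau(C)$ over the routes with $k$
rows. Hence $\phi(\tau)\le\ell\Gamma\le K$.

A route with $\ell$ rows has exactly one decoration, of weight $1$, so
$\phi(\tau)\ge s_\ell$. To bound $s_\ell$, erase the loops from the first
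$2\ell$ positions $X_0,\dots,X_{2\ell-1}$ of the chain. The total length of the
erased closed walks is at most $\sum_{a<b}(b-a)\mathbf 1[X_a=X_b]$. By
Lemma~\ref{lem:walk}, this has expectation at most $\ell/2$. So, with
probability at least $1/2$, at least $\ell$ rows remain. On the other hand, the
probability that exactly $k$ rows remain is at most $s_k(1+g)^k$. Therefore
\[
\frac12\le\sum_{k=\ell}^{2\ell}s_k(1+g)^k\le(\ell+1)\,s_\ell\,\Gamma^2,
\]
and $s_\ell\ge1/K$ by \eqref{eq:params}.

We now bound the weight of the decorated routes that read a column of $T$.
Every position of the stationary chain is uniformly distributed. So the routes
with $\tau(x_i)\in T$ for some $i$ contribute at most $\ell^2\Gamma|T|/n$.

To deal with the decorations, let $f(x)$ be the probability that the chain
$D_\tau$, started at $x$, uses a column of $T$ within $\ell$ steps. By
stationarity, $\sum_xf(x)\le\ell|T|$. Fix a route $C$, and let $\sigma$ be as
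in Definition~\ref{def:route}. A step of $D_\sigma$ that lands outside $C$ is
also a step of $D_\tau$, and it uses the same column.

Start $D_\sigma$ at a row of $C$, and consider its last visit to $C$ before it
first uses a column of $T$. Summing over the time and place of that visit, the
probability that the chain uses $T$ within $\ell$ steps is at most
$\ell\sum_{x\in C}f(x)$. Now sum over the index $i$ of a closed walk
$\lambda_i$ that uses $T$, over the length of $\lambda_i$, and over the other
closed walks. The decorations of $C$ that use $T$ have total weight at most
$\ell^3\Gamma\sum_{x\in C}f(x)$. By stationarity again,
\[
\sum_CP_\tau(C)\sum_{x\in C}f(x)\le\frac{\ell^2}n\sum_xf(x)
\le\frac{\ell^3|T|}n .
\]
Altogether, $\phi(\tau)-\phi(\tau;T)\le(\ell^2+\ell^6)\Gamma|T|/n\le K|T|/n$.
\end{proof}

{\renewcommand{\thetheorem}{\ref{lem:est}}
\begin{lemma}\stateest\end{lemma}\addtocounter{theorem}{-1}}

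\begin{proof}
We first construct an unbiased estimator $X$ of $\phi(\tau;T)$. Choose
$k\in\{1,\dots,\ell\}$ and a column $y_{k-1}$ uniformly at random. For
$i=k-1,\dots,0$, query $y_i$ to obtain its row $x_i$, and if $i>0$ draw
$y_{i-1}$ from the distribution $B(x_i,\cdot)$. If any $y_i$ is unmatched or
repeated, stop and set $X=0$. Otherwise we have a route
$C=(x_0,\dots,x_{k-1})$. Each route with $\tau(C)\cap T=\emptyset$ arises with
probability $P_\tau(C)/\ell$.

Let $\sigma$ be as in Definition~\ref{def:route}. Then
$\sigma^{-1}(y_i)=x_{i+1}$, and for any other matched column $y$ a query
reveals $\sigma^{-1}(y)$. Independently for each $i$, run $D_\sigma$ from $x_i$
for $\ell$ steps, stopping early if it draws an unmatched column. Let $I_{i,a}$
be the indicator of the event that this walk completes $a$ steps, is then at
$x_i$, and has so far avoided $x_0,\dots,x_{i-1}$. In particular $I_{i,0}=1$.
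Define
\[
X=\ell\sum_{a_0+\dots+a_{k-1}=\ell-k}\ \prod_{i=0}^{k-1}I_{i,a_i}.
\]
Since the walks are independent, $\E X=\phi(\tau;T)$.

Let $N_i$ be the number of returns of the $i$-th walk to $x_i$. Then
$X\le\ell\prod_i(1+N_i)\le\ell\prod_i2^{N_i}$. Given $C$, Lemma~\ref{lem:walk}
and the Markov property give $\Pr(N_i\ge r)\le g^r$. By \eqref{eq:params},
\[
\E\,2^{\nu N_i}\le1+\sum_{r\ge1}(2^\nu g)^r\le1+2^{\nu+1}g,
\qquad\text{so}\qquad
\E X^\nu\le\ell^\nu\Gamma^{2^{\nu+1}}\le K .
\]
It follows that $\E\max(X-K,0)\le\E X^\nu/K^{\nu-1}\le K^{2-\nu}\le1/n$. The
procedure outputs $Y=1-\min(X,K)/K$.
\end{proof}

\section{Hardness for Approximate Counting}\label{sec:hard}

We prove Theorem~\ref{thm:hard} in two stages. We first attach trees to a given
matrix in order to embed it in an expander. The embedding lets a small amount
of weight leak to imperfect matchings. We then rescale the matrix so that this
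leak is harmless.

\subsection{Embedding a matrix in an expander}

\begin{lemma}\label{lem:embed}
Fix $\zeta\in(0,1)$. Let $A$ be a rational $q\times q$ matrix with entries in
$[0,1]$, and let $\xi\in(0,1)$ be rational. In time polynomial in the input
length and $1/\xi$, we can construct an instance $B$ of $\ExpPerm(\zeta)$ and a
rational number $C>0$ such that
\[
\per A\le\frac{\per B}{C}\le\sum_{j\ge0}\xi^j\,m_j(A).
\]
\end{lemma}

\begin{proof}
Fix an integer $b\ge4$ with $3/\sqrt b\le\zeta$. Let $h\ge1$ be the least
integer for which $\rho=(1-1/(4b))^h$ satisfies $2\rho^2bq\le\xi$. Then
$h=O(\log(2q/\xi))$.

Start with the weighted graph of $A'=A/(bq)$. Make each of its $2q$ vertices
the root of a new tree of depth $2h$. A vertex at level $i<2h$ has $b_i$
children, where $b_i=2b$ for even $i$ and $b_i=b$ for odd $i$. In each tree,
let $p_{-1}$ be the total $A'$-weight at the root. Give the edges between
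levels $i$ and $i+1$ the weight $p_i=(1-p_{i-1})/b_i$. Every $p_i$ is at most
$1/b$. The graph is bipartite, has polynomial size, and has the same number of
vertices on each side.

Every vertex other than a leaf now has total weight $1$. A leaf $x$ is short by
$\mu_x=1-p_{2h-1}\ge3/4$. The sum $\Sigma$ of the $\mu_x$ is the same on both
sides. Join each row leaf $x$ to each column leaf $y$ by an edge of weight
$\mu_x\mu_y/\Sigma$. The resulting matrix $B$ is doubly stochastic. Since
$\Sigma\ge b$, all of its entries are at most $1/b$.

The edges between leaves form a matrix of rank one. The remaining edges form
$A'+F+F'$, where $F$ consists of the tree edges whose parent is a row and $F'$
of those whose parent is a column. The rows of $F$ have disjoint supports and
norm at most $1/\sqrt b$, and so do the columns of $F'$. Hence the second
singular value of $B$, which equals $\|B-U\|$, is at most
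$1/b+2/\sqrt b\le\zeta$.

Next we evaluate the trees. For a tree vertex $v$, consider the matchings of
its subtree that cover all vertices other than leaves. Let $P_v$ be their total
weight, where each uncovered leaf $x$ contributes a factor $\mu_x$. Define
$Q_v$ in the same way for the subtree with $v$ removed. Within one tree, the
ratio $R_i=P_v/Q_v$ depends only on the level $i$ of $v$. It satisfies
$R_{2h}=1-p_{2h-1}$ and $R_i=b_ip_i/R_{i+1}=(1-p_{i-1})/R_{i+1}$. Since
$p_i\ge3/(4b)$ for odd $i\ge1$ and $p_i\le1/(2b)$ for even $i$,
\[
R_0=(1-p_{-1})\prod_{i=1}^h\frac{1-p_{2i-1}}{1-p_{2i-2}}\le\rho .
\]

A perfect matching of $B$ consists of three parts. The first is a matching $M$
of $A'$. The second is a matching of each tree, which covers the root exactly
when $M$ does not. The third is a perfect matching of the remaining leaves.

The leaves of a tree lie on the same side as its root, and all vertices at odd
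levels are covered. So the number of remaining leaves in a tree is a fixed
number, plus one if the tree covers its root. Thus, if $\df(M)=j$, there are
$k_0+j$ remaining leaves on each side, where $k_0$ does not depend on $M$.
Their perfect matchings have total weight
$(k_0+j)!\,\Sigma^{-k_0-j}\prod_x\mu_x$. Let
$C=(bq)^{-q}k_0!\,\Sigma^{-k_0}\prod_uQ_u$, where $u$ ranges over the roots.
Then
\[
\frac{\per B}{C}=\sum_{j}\ \sum_{M:\,\df(M)=j}w_A(M)\,(bq)^j\,
\frac{(k_0+j)!}{k_0!\,\Sigma^j}\prod_{u\text{ not covered by }M}R_0(u),
\]
where $w_A$ denotes weight with respect to $A$. The terms with $j=0$ sum to
$\per A$. The number $k_0+j$ is at most the number of leaves on one side, which
is at most $2\Sigma$. So each term is at most
$w_A(M)(2\rho^2bq)^j\le w_A(M)\,\xi^j$.
\end{proof}

\subsection{Rescaling the matrix}

This stage follows the annealing scheme of Jerrum, Sinclair and Vigoda
\cite{JSV}, with row and column scalings in place of their hole weights. For a
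positive $q\times q$ matrix $A$ with $q\ge2$, let
$W(u,v)=\per(A-u-v)/\per A$, where $A-u-v$ is obtained by deleting row $u$ and
column $v$. Call $A$ \emph{$r$-tame} if all of its entries are at most $1$ and
$W(u,v)\le r$ for all $u,v$. Multiplying row $u$ by $\beta_u$ and dividing
column $v$ by $\beta'_v$, for all $u$ and $v$, multiplies $W(u,v)$ by
$\beta'_v/\beta_u$.

Clearly $A(u,v)W(u,v)\le1$. We also need the inequality
\begin{equation}\label{eq:triangle}
W(u,v')\,A(u,v)\,W(u',v)\le W(u',v'),
\end{equation}
a version of which appears in \cite{JSV}. If $u=u'$ or $v=v'$, it follows from
the previous bound. Otherwise, take perfect matchings $M_1$ of $A-u-v'$ and
$M_2$ of $A-u'-v$. In their union, the path starting at $u$ ends at $u'$ or at
$v'$. So adding the edge $uv$ gives even cycles together with a single path
from $u'$ to $v'$, which passes through $uv$.

Split this path into its odd and even edges. Add the $M_1$-edges of the cycles
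to the former and the $M_2$-edges to the latter. This produces a perfect
matching of $A$ and a perfect matching of $A-u'-v'$, with the same total
product of weights. The map is injective, because the position of $uv$ on the
path determines which of its edges came from $M_1$. This proves
\eqref{eq:triangle}.

\begin{lemma}\label{lem:scale}
Let $A$ be $32$-tame. With the oracle of Theorem~\ref{thm:hard}, we can do the
following in polynomial time: approximate $\per A$ within a factor
$1\pm\epsilon$, and find row and column scalings, by powers of two with
exponents $O(q)$, that make $A$ $8$-tame.
\end{lemma}

\begin{proof}
Let $\Delta=32q^2$. Then $m_1(A)\le\Delta\per A$, so
$m_j(A)\le\Delta^j\per A$ by \eqref{eq:logconcave}. Lemma~\ref{lem:embed}, with
$\xi$ a small multiple of $\epsilon/\Delta$, now gives the approximation of
$\per A$.

Next, $m_j(A-u-v)\le m_{j+1}(A)$. So for $\xi\Delta\le1/2$,
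\[
\sum_j\xi^jm_j(A-u-v)\le\big(W(u,v)+2\xi\Delta^2\big)\per A .
\]
Applying Lemma~\ref{lem:embed} to the minors, we can therefore compute numbers
$\widetilde W$ with $W\le\widetilde W\le W+1/32$. Round $A$ and $\widetilde W$
up to powers of two, obtaining $\bar A$ and $\bar W$. It suffices to find
positive numbers with
\begin{equation}\label{eq:diff}
\beta_u\bar A(u,v)\le\beta'_v\qquad\text{and}\qquad
\beta'_v\bar W(u,v)/8\le\beta_u\qquad\text{for all }u,v .
\end{equation}
After taking logarithms to base two, this is a system of difference
constraints. It is feasible provided that
$\prod_{i=1}^k\bar A(u_i,v_i)\bar W(u_{i+1},v_i)/8\le1$ for every cyclic
sequence $u_1,v_1,\dots,u_k,v_k$. This product is at most
\[
2^{-k}\prod_{i=1}^kA(u_i,v_i)\Big(W(u_{i+1},v_i)+\frac1{32}\Big).
\]
Expand the last product into $2^k$ terms. We claim that each term is at most
$1$. For the term with no factor $1/32$, repeated use of \eqref{eq:triangle}
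gives the bound $A(u_1,v_1)W(u_1,v_1)\le1$. In a term with $r\ge1$ such
factors, the cycle breaks into $r$ arcs, each of which begins and ends with an
entry of $A$. By \eqref{eq:triangle} and tameness, each arc has product at most
$32$. This proves the claim.

Hence \eqref{eq:diff} is feasible. A longest-path computation finds a solution
in powers of two. The exponents are $O(q)$ because $\bar A\le1$ and
$\bar W\le64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $A$ be a non-negative $q\times q$ matrix. We may assume that $q\ge2$, that
all entries are at most $1$, and that $\per A>0$. Let $a$ be the least positive
entry. Define $A_i$ by
\[
A_i(u,v)=\tfrac12\big(A(u,v)+\theta_i\big),\qquad\text{where }
\theta_i=(1-1/q)^i .
\]
The entries of $A_0$ lie in $[1/2,1]$, so $A_0$ is $2$-tame.

Suppose that we have scalings which make $A_i$ $8$-tame. In passing to
$A_{i+1}$, every entry is multiplied by a number in $[1-1/q,1]$. No minor
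increases, and the permanent decreases by a factor of at most $4$. So the same
scalings make $A_{i+1}$ $32$-tame, and Lemma~\ref{lem:scale} restores
$8$-tameness.

After polynomially many steps, $\theta_i\le\epsilon a^q/(3\cdot2^qq!)$. At this
point
\[
\per A\le2^q\per A_i\le\per A+q!\,2^q\theta_i\le(1+\epsilon/3)\per A .
\]
All numbers involved have polynomial length. We approximate the permanent of
the scaled matrix with relative error $\epsilon/3$ by Lemma~\ref{lem:scale},
and then undo the scaling.
\end{proof}

\end{document}
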